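# The fixed points of the Witt monoid on the cyclic nerve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Mazel-Gee and Rozenblyum showed that the Witt monoid $\mathbb W=\mathbb T\rtimes\mathbb N^\times$ acts on the cyclic nerve $\mathrm{HH}(C)$ of an ∞-category, and constructed an unstable cyclotomic trace $C^\simeq\to \mathrm{HH}(C)^{h\mathbb W}$. We compute this map and its target for every small ∞-category. The target is $\mathrm{Map}(B\mathbb N^\times,(C^\natural)^\simeq)$, where $C^\natural$ is the idempotent completion. We deduce this from a computation of $\mathrm{HH}(C)$ after inverting any one power map. The fixed point formula extends to category objects in any ∞-topos.

## 1. Introduction

Let $C$ be a small ∞-category, with space of objects $C^\simeq$ and idempotent completion $C^\natural\subset\mathrm{Ind}(C)$. Let $\mathrm{HH}(C)$ be the realization of its cyclic nerve. Write $\mathbb T$ for the circle group, $\mathbb N^\times$ for the multiplicative monoid of positive integers, and $LY=\mathrm{Map}(S^1,Y)$.

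### Previous results

Ayala, Mazel-Gee and Rozenblyum [AMR, Theorems A and B] construct a natural right action of $\mathbb W=\mathbb T\rtimes\mathbb N^\times$ on $\mathrm{HH}(C)$ and a natural map
$$\mathrm{tr}\colon C^\simeq\longrightarrow \mathrm{HH}(C)^{h\mathbb W}.$$
The element $n\in\mathbb N^\times$ acts by a power map $\psi_n$, which sends an endomorphism $f$ to $f^n$. These operations go back to Goodwillie and to Burghelea–Fiedorowicz–Gajda [BFG]; see also [Mc]. The target of $\mathrm{tr}$ is the unstable analogue of topological cyclic homology. It is not computed in [AMR].

The closest computations I know concern special classes of categories.

* If $C$ is an ∞-groupoid, then $\mathrm{HH}(C)\simeq LC$ [Go], and the fixed points can be read off.
* For a generalized Reedy category, Ballow [Ba] gives an equivalence of spaces $\mathrm{HH}(C)\simeq L(C^\simeq)$.
* For the category of matrices over a semiring, $\mathrm{HH}(C)$ is Wagoner's space of strong shift equivalences. Over a principal ideal domain it is equivalent to the space of shift equivalences [Wa]. In general this fails already on $\pi_0$ [KR, BS]. What survives on $\pi_0$ is that large powers of shift equivalent matrices are strong shift equivalent [Wi].

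### New results

**Theorem 1.** *For every small ∞-category $C$ and every submonoid $M\neq\{1\}$ of $\mathbb N^\times$, there is a natural equivalence*
$$\mathrm{HH}(C)^{h(\mathbb T\rtimes M)}\simeq \mathrm{Map}\big(BM,(C^\natural)^\simeq\big).$$
*Under it, the trace is the inclusion $C^\simeq\subset (C^\natural)^\simeq$ followed by the inclusion of the constant maps.*

The case $M=\mathbb N^\times$ computes $\mathrm{HH}(C)^{h\mathbb W}$. If $M$ is generated by one integer $n\ge2$, the answer is $L((C^\natural)^\simeq)$. The statement is false for $M=\{1\}$ (§8).

For an endomorphism $f$ of an object $c$, write $c[f^{-1}]=\mathrm{colim}(c\xrightarrow{f}c\xrightarrow{f}\cdots)$. For $c\in C$ we form this colimit in $\mathrm{Ind}(C)$, where it carries an automorphism $\bar f$ induced by $f$. Let
$$\mathrm{SE}(C)\subset L(\mathrm{Ind}(C)^\simeq)$$
be the union of the components of the pairs $(c[f^{-1}],\bar f)$. The letters stand for shift equivalence. The idea of replacing $f$ by $\bar f$ is familiar from Krieger's dimension group [Kr], the Szymczak category [Sz] and the eventual image [Le].

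**Theorem 2.** *There is a natural $\mathbb W$-equivariant map $\varepsilon\colon \mathrm{HH}(C)\to\mathrm{SE}(C)$, sending $(c,f)$ to $(c[f^{-1}],\bar f)$, with the following properties.*

1. *Any map from a nonempty finite complex to the fibre of $\varepsilon$ over $X$ becomes nullhomotopic in the fibre over $\psi_NX$, for all sufficiently large $N$.*
2. *For every $n\geq2$, the map $\mathrm{HH}(C)[\psi_n^{-1}]\to\mathrm{SE}(C)[\psi_n^{-1}]$ is an equivalence.*
3. *For every closed subgroup $H\subset\mathbb T$ and every submonoid $M\ne\{1\}$ of $\mathbb N^\times$, the map $\varepsilon$ is an equivalence on $(H\rtimes M)$-homotopy fixed points.*

Theorem 3 in §6 extends Theorem 1 to category objects in an ∞-topos. In §7 we determine exactly when the trace is an equivalence, prove a Whitehead theorem for the cyclic nerve, and show that large power maps kill every higher homotopy class of Wagoner's space over any semiring. To my knowledge, these results are new outside the special cases above.

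## 2. Conventions

All limits, colimits and fibres are homotopical. For a monoid $G$, $BG$ is the one-object ∞-category. A $G$-object is a functor out of $BG^{\mathrm{op}}$, and $(-)^{hG}$ is its limit. The monoid $\mathbb N$ is additive, and $|I|$ is the groupoid completion of $I$.

We use freely that filtered colimits commute with finite limits and that colimits are universal, in spaces and in any ∞-topos. We also use that $C^\natural$ consists of the compact objects of $\mathrm{Ind}(C)$ [HTT, 5.4.2.4]. The space $\mathrm{Ind}(C)^\simeq$ lies in a larger universe, but $\mathrm{SE}(C)$ is small.

We recall the following from [AMR, §§1.2, 2, 3.1, 3.3].

* The free ∞-category on a finite directed graph is its ordinary path category.
* The epicyclic category $\widetilde\Lambda$ consists of the free categories on directed cycles and the non-constant functors between them. The ∞-category $B\mathbb W$ consists of $S^1$ and its self-maps of positive degree.
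* The functor $\pi\colon\widetilde\Lambda\to B\mathbb W$, $\Gamma\mapsto|\Gamma|$, is a cartesian fibration. Its fibre, the paracyclic category, receives an initial functor $[k]\mapsto\Gamma_k$ from $\Delta$.

So for a presheaf $Z$ on $\widetilde\Lambda$, the left Kan extension $\pi_!Z$ is a $\mathbb W$-space with underlying space $|Z(\Gamma_\bullet)|$. The $\mathbb W$-space of [AMR] is
$$\mathrm{HH}(C)=\pi_!\mathrm{Map}(-,C),$$
and the trace is induced by the functors $\Gamma\to *$.

We use an explicit model of $\Gamma_k$. Its objects are $0,\dots,k$. A morphism $i\to j$ is an integer $m\ge0$, its *label*, with $m\geq1$ if $i>j$. Composition adds labels, and maps in $\Delta$ preserve labels. The morphisms of label $0$ form the poset $[k]$. The category $\Gamma_k$ is obtained from $[k]$ by freely adjoining an arrow $e\colon k\to0$ of label $1$. In particular $\Gamma_0=B\mathbb N$.

Labels define a functor $q\colon\Gamma_k\to B\mathbb Z$, which identifies $|\Gamma_k|$ with $B\mathbb Z=S^1$. Let $\theta_N\colon\Gamma_k\to\Gamma_k$ multiply labels by $N$. These maps define a functor $\Delta\times B\mathbb N^\times\to\widetilde\Lambda$ lying over the standard inclusion $B\mathbb N^\times\to B\mathbb W$. Hence, naturally in $Z$,
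$$\psi_N\text{ acts on }\pi_!Z\simeq|Z(\Gamma_\bullet)|\text{ as }|\theta_N^*|.\tag{2.1}$$

Finally, since $\mathbb N$ is commutative, $1\in\mathbb N$ is a natural endomorphism of $\mathrm{id}_{B\mathbb N}$. For any ∞-category $\mathcal B$ it induces a natural endomorphism $t$ of the identity of $\mathrm{Fun}(B\mathbb N,\mathcal B)$, compatible with functors in $\mathcal B$. On the underlying object of $(c,f)$, the map $t$ is $f$.

## 3. The map ε

Put $D=\mathrm{Ind}(C)$. Let $\Gamma\in\widetilde\Lambda$, with localization $u\colon\Gamma\to|\Gamma|$. Given $F\colon\Gamma\to D$ and $X\colon|\Gamma|\to D$, call a transformation $\alpha\colon F\to Xu$ a *stabilization* if it exhibits $X$ as the left Kan extension of $F$ along $u$. For a vertex $v$, let $\ell_v$ be the path from $v$ once around the cycle.

**Lemma 3.1.** *Every $F$ has a stabilization. A transformation $\alpha$ is a stabilization if and only if, for one vertex $v$, or equivalently for all, the induced map*
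$$F(v)[F(\ell_v)^{-1}]\longrightarrow X(v)[X(\ell_v)^{-1}]\simeq X(v)\tag{3.1}$$
*is an equivalence. For $g\colon\Gamma'\to\Gamma$ in $\widetilde\Lambda$, the transformation $\alpha$ is a stabilization if and only if $g^*\alpha$ is.*

*Proof.* The comma category of $u$ over a point of $|\Gamma|$ is the universal cover of $\Gamma$, a poset isomorphic to $(\mathbb Z,\le)$. It is filtered, so the pointwise Kan extension $u_!F$ exists. The lifts of $v$ are cofinal in it, so (3.1) is the value at $v$ of $u_!F\to X$. One vertex suffices because $|\Gamma|$ is a connected groupoid.

If $g$ has degree $d\ge1$, then $g(\ell_{v'})=\ell_{g(v')}^{\,d}$. By cofinality, replacing a loop by its $d$-th power does not change (3.1). ∎

Let $J\subset\mathrm{Fun}([1],D)$ be the full subcategory of arrows whose source lies in $C$, and let $p\colon J\to D$ be the target functor. Define a presheaf on $\widetilde\Lambda$ by
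$$A(\Gamma)=\mathrm{Map}(\Gamma,J)\times_{\mathrm{Map}(\Gamma,D)}\mathrm{Map}(|\Gamma|,D).$$
Its points are triples $(F,X,\alpha)$ with $F$ valued in $C$. By Lemma 3.1, the components on which $\alpha$ is a stabilization form a subpresheaf $A^{\mathrm{st}}$, and so do the remaining components.

By existence and uniqueness of Kan extensions, $A^{\mathrm{st}}\to\mathrm{Map}(-,C)$ is an equivalence. We obtain a map of presheaves
$$\mathrm{Map}(-,C)\xleftarrow{\ \simeq\ }A^{\mathrm{st}}\longrightarrow\mathrm{Map}(|-|,D)=\pi^*L(D^\simeq).$$
Its adjoint is a $\mathbb W$-map $\varepsilon\colon\mathrm{HH}(C)\to L(D^\simeq)$.

Every component of $\mathrm{HH}(C)$ contains a vertex $(c,f)$ of the cyclic nerve, and $\varepsilon(c,f)=(c[f^{-1}],\bar f)$. So the components hit by $\varepsilon$ are exactly those of $\mathrm{SE}(C)$, which is therefore a $\mathbb W$-subspace.

The construction is natural in $C$, because the induced functors on Ind-categories preserve filtered colimits. A constant functor is its own stabilization. Therefore
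$$\varepsilon\circ\mathrm{tr}\text{ is the }\mathbb W\text{-invariant inclusion of constant loops }C^\simeq\to L(D^\simeq).\tag{3.2}$$

## 4. Power maps contract the fibres

This section proves parts (1) and (2) of Theorem 2. Fix a point $X\colon B\mathbb Z\to D$ of $\mathrm{SE}(C)$, and write $\Phi(X)$ for the fibre of $\varepsilon$ over $X$.

### Step 1. A model for the fibres

For a category $I$ with a functor $w\colon I\to B\mathbb Z$, put
$$\mathrm{Lift}(I,w)=\text{the fibre of }\ \mathrm{Map}(I,J)\xrightarrow{p}\mathrm{Map}(I,D)\ \text{ over }Xw.$$
This is contravariant for functors over $B\mathbb Z$. Let $Y^N_k=\mathrm{Lift}(\Gamma_k,Nq)$, where $Nq$ sends a morphism to $N$ times its label.

The simplicial space $Y^N_\bullet$ is the fibre of $A(\Gamma_\bullet)\to L(D^\simeq)$ over $\psi_NX$. Let $Y^{N,\mathrm{st}}_\bullet$ be its summand of stabilizations. By universality of colimits,
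$$\Phi(\psi_NX)\simeq|Y^{N,\mathrm{st}}_\bullet|,$$
and this is a union of components of $|Y^N_\bullet|$. By (2.1), the map $\psi_N\colon\Phi(X)\to\Phi(\psi_NX)$ is the restriction of $\theta_N^*\colon|Y^1_\bullet|\to|Y^N_\bullet|$.

### Step 2. Factoring the power maps

Write morphisms of $\Gamma_k\times B\mathbb N$ as pairs $(m,r)$, and put $w_N(m,r)=Nm+r$. Consider the following functors over $B\mathbb Z$. Each is the identity on objects and is natural in $[k]\in\Delta$.
$$
\begin{aligned}
\iota&\colon(\Gamma_k,Nq)\to(\Gamma_k\times B\mathbb N,w_N),& m&\mapsto(m,0),\\
\tau&\colon(\Gamma_k\times B\mathbb N,w_{N+1})\to(\Gamma_k\times B\mathbb N,w_N),&(m,r)&\mapsto(m,r+m),\\
\sigma&\colon(\Gamma_k\times B\mathbb N,w_1)\to(\Gamma_k,q),&(m,r)&\mapsto m+r.
\end{aligned}
$$
They satisfy the strict identity $\sigma\tau^{N-1}\iota=\theta_N$.

Let $Q^N_k\subset\mathrm{Lift}(\Gamma_k\times B\mathbb N,w_N)$ consist of the lifts whose restriction to each $\{i\}\times B\mathbb N\cong\Gamma_0$ is a stabilization. On $\{i\}\times B\mathbb N$, the functor $\tau$ is the identity and $\sigma$ is the loop $\ell_i$. So we have maps of simplicial spaces
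$$Y^{1,\mathrm{st}}_\bullet\xrightarrow{\sigma^*}Q^1_\bullet\xrightarrow{\tau^*}Q^2_\bullet\xrightarrow{\tau^*}\cdots\xrightarrow{\tau^*}Q^N_\bullet\xrightarrow{\iota^*}Y^N_\bullet\tag{4.1}$$
with composite $\theta_N^*$. We will show that $\mathrm{colim}_N|Q^N_\bullet|$ is contractible.

### Step 3. The category of presentations of X

Put $E=\mathrm{Fun}(B\mathbb N,D)$ and $X_+=X|_{B\mathbb N}\in E$. Let $P\subset E_{/X_+}$ be the full subcategory of stabilizations $F\to X_+$ with $F$ valued in $C$. It is essentially small, and it is nonempty because $X\in\mathrm{SE}(C)$.

If $F=(c,f)$ with $c\in C$, then $F$ is compact in $E$. Indeed, $B\mathbb N$ is free on one loop, so $\mathrm{Map}_E(F,G)$ is, naturally in $G=(d,g)$, the equalizer of two self-maps of $\mathrm{Map}_D(c,d)$.

Let $\beta\colon G\to X_+$ be an object of $P$. Colimits in $E$ are computed on underlying objects, so Lemma 3.1 says that
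$$\beta\colon G[t^{-1}]\longrightarrow X_+[t^{-1}]\simeq X_+\quad\text{is an equivalence.}\tag{4.2}$$
Hence for every $F\in E$ valued in $C$,
$$\beta_*\colon\mathrm{Map}_E(F,G)[t^{-1}]\longrightarrow\mathrm{Map}_E(F,X_+)[t^{-1}]\quad\text{is an equivalence,}\tag{4.3}$$
where $t$ acts by postcomposition.

**Lemma 4.1.** *The space $|P|$ is contractible.*

*Proof.* Choose $(G,\beta)\in P$. By (4.2), the terminal object of $E_{/X_+}$ is the colimit of a sequence $y_0\to y_1\to\cdots$ with $y_j=(G,t^{-j}\beta)$. Each $y_j$ lies in $P$, since $t$ is an automorphism of $X_+$.

Every $x\in P$ is compact in $E_{/X_+}$, so $\mathrm{colim}_j\mathrm{Map}_P(x,y_j)\simeq*$. Thus the terminal presheaf on $P$ is a sequential colimit of representable presheaves. The functor $\mathrm{colim}_{P^{\mathrm{op}}}$ sends the terminal presheaf to $|P|$ and sends representables to a point. ∎

### Step 4. Comparison with the nerve of P

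On $[k]\times B\mathbb N$, the functor $w_N$ is $(0,r)\mapsto r$, and $\tau$ is the identity. Restriction to this subcategory therefore gives simplicial maps
$$\rho\colon Q^N_\bullet\to\mathrm{Map}([\bullet],P)$$
compatible with $\tau^*$.

**Lemma 4.2.** *For each $k$, the map $\mathrm{colim}_NQ^N_k\to\mathrm{Map}([k],P)$ is an equivalence.*

*Proof.* Let $\mathcal B$ be any ∞-category. Since $\Gamma_k$ is freely obtained from $[k]$ by adjoining $e$, a functor $\Gamma_k\times B\mathbb N\to\mathcal B$ is the same as a pair
$$\big(x\colon[k]\to\mathrm{Fun}(B\mathbb N,\mathcal B),\ \ g\colon x_k\to x_0\big).$$
We have $\tau(e,0)=(\mathrm{id}_0,1)\circ(e,0)$. So precomposition with $\tau$ sends $(x,g)$ to $(x,t_{x_0}\circ g)$, naturally in $\mathcal B$. For $\mathcal B=D$, the functor $Xw_N$ corresponds to $(\mathrm{const}\,X_+,\,t^N)$.

Apply this description to $p\colon J\to D$, and fix $x\colon[k]\to P$. The fibre of $\rho\colon Q^N_k\to\mathrm{Map}([k],P)$ over $x$ is then the fibre over $t^N$ of
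$$p\colon\mathrm{Map}_{\mathrm{Fun}(B\mathbb N,J)}(x_k,x_0)\longrightarrow\mathrm{Map}_E(X_+,X_+).$$
The transition maps $\tau^*$ between these fibres are induced by postcomposition with $t$ on both mapping spaces. Their colimit is thus a fibre of the map $p[t^{-1}]$.

Write $x_k=(F,\alpha)$ and $x_0=(G,\beta)$. Since $\mathrm{Fun}(B\mathbb N,J)$ is a full subcategory of $\mathrm{Fun}([1],E)$, there is a pullback square
$$
\begin{array}{ccc}
\mathrm{Map}_{\mathrm{Fun}(B\mathbb N,J)}(x_k,x_0)&\longrightarrow&\mathrm{Map}_E(F,G)\\
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle\beta_*}\\
\mathrm{Map}_E(X_+,X_+)&\xrightarrow{\ \alpha^*\ }&\mathrm{Map}_E(F,X_+).
\end{array}
$$
It is natural in the object $x_0$ of $\mathrm{Fun}([1],E)$, so $t_{x_0}$ acts on the whole square. After inverting $t$, the square is still a pullback, and its right-hand map is an equivalence by (4.3). So $p[t^{-1}]$ is an equivalence. Hence all fibres of the map in the lemma are contractible. ∎

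### Proof of Theorem 2(1) and (2)

By Lemmas 4.1 and 4.2,
$$\mathrm{colim}_N|Q^N_\bullet|\simeq|\mathrm{Map}([\bullet],P)|\simeq|P|\simeq *.$$
Let $K$ be a nonempty finite complex with a map $K\to\Phi(X)$. By compactness of $K$, the composite $K\to|Q^N_\bullet|$ from (4.1) is nullhomotopic for all large $N$. So is its composite to $|Y^N_\bullet|$. The nullhomotopy stays in $\Phi(\psi_NX)$, because that is a union of components. This proves (1).

For (2), each point of $\mathrm{SE}(C)[\psi_n^{-1}]$ is represented by some $X\in\mathrm{SE}(C)$ at a finite stage. The fibre over it is
$$\mathrm{colim}\big(\Phi(X)\to\Phi(\psi_nX)\to\Phi(\psi_{n^2}X)\to\cdots\big).$$
This space is nonempty. By (1), applied to each $\psi_{n^j}X$, every map from a sphere to it is nullhomotopic. So it is contractible. ∎

## 5. Fixed points

Homotopy $\mathbb T$-fixed points do not commute with sequential colimits, so Theorem 2(3) needs a further argument.

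**Lemma 5.1.** *Let $H\subset\mathbb T$ be a closed subgroup and let $M\subset\mathbb N^\times$ be a submonoid containing $n\ge2$. Let $Y\to Z$ be a map of $(H\rtimes M)$-objects in an ∞-topos. If $Y[\psi_n^{-1}]\to Z[\psi_n^{-1}]$ is an equivalence, then so is $Y^{h(H\rtimes M)}\to Z^{h(H\rtimes M)}$.*

*Proof.* (a) We first show that for any object $U$ with an endomorphism, $U^{h\mathbb N}\to(U[t^{-1}])^{h\mathbb N}$ is an equivalence.

The functor $(-)^{h\mathbb N}$ is an equalizer, so it commutes with sequential colimits. It suffices to see that $t_U$ induces an equivalence on $U^{h\mathbb N}$. For an object $V$ we have $\mathrm{Map}(V,U^{h\mathbb N})=\mathrm{Map}((V,\mathrm{id}),U)$. By naturality of $t$, postcomposition with $t_U$ agrees here with precomposition with $t_{(V,\mathrm{id})}$, which is the identity.

It follows that a map of $\mathbb N$-objects which becomes an equivalence after inverting the endomorphism is an equivalence on $(-)^{h\mathbb N}$.

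(b) The functor $B(H\rtimes M)\to BM$ is a left fibration with fibre $BH$. Therefore $Y^{h(H\rtimes M)}\simeq(Y^{hH})^{hM}$. Here $n$ acts on $Y^{hH}$ by restriction along the $n$-th power map $\gamma\colon H\to H$, followed by the $H$-map $\psi_n\colon\gamma^*Y\to Y$. Let $\mathbb N$ act through the powers of $n$.

The cobar formula $Y^{hH}\simeq\lim_{[k]\in\Delta}Y^{H^k}$ is functorial in the pair $(H,Y)$. Here $Y^{H^k}$ is the cotensor. Commuting limits gives
$$(Y^{hH})^{h\mathbb N}\simeq\lim_{[k]\in\Delta}\,(Y^{H^k})^{h\mathbb N}.$$
The generator acts on $Y^{H^k}$ by $s=ab$, where $a=(\psi_n)_*$ and $b$ is precomposition with $\gamma^{\times k}$. The operators $a$ and $b$ commute, since the cotensor is a functor of two variables.

The diagonal is cofinal in the poset $\mathbb N\times\mathbb N$, and $H^k$ is a finite complex. Hence
$$Y^{H^k}[s^{-1}]\simeq\big(Y^{H^k}[a^{-1}]\big)[b^{-1}]\simeq\big(Y[\psi_n^{-1}]\big)^{H^k}[b^{-1}],$$
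naturally in $Y$. So $Y^{H^k}[s^{-1}]\to Z^{H^k}[s^{-1}]$ is an equivalence for every $k$. By (a), so is $(Y^{hH})^{h\mathbb N}\to(Z^{hH})^{h\mathbb N}$.

(c) Since $M$ is commutative, $(j,m)\mapsto n^jm$ is a homomorphism $\mathbb N\times M\to M$. It has the section $m\mapsto(0,m)$. So for an $M$-object $U$, the object $U^{hM}$ is a natural retract of $U^{h(\mathbb N\times M)}\simeq(U^{h\mathbb N})^{hM}$. Applying this to $Y^{hH}\to Z^{hH}$ and using (b), the map in the lemma is a retract of an equivalence. ∎

Theorem 2(3) follows from Theorem 2(2) and Lemma 5.1. It remains to compute the fixed points of $\mathrm{SE}(C)$.

**Lemma 5.2.** *Let $d$ be an object of $D$.*

1. *If $d\in C^\natural$, then $(d,g)\in\mathrm{SE}(C)$ for every automorphism $g$ of $d$.*
2. *If $(d,\mathrm{id})\in\mathrm{SE}(C)$, then $d\in C^\natural$.*

*Proof.* (1) Choose $c\in C$ and maps $i\colon d\to c$, $r\colon c\to d$ with $ri\simeq\mathrm{id}$. Let $F\colon\Gamma_1\to D$ have edges $i$ and $gr$. Both cofaces $\Gamma_0\to\Gamma_1$ lie over $B\mathbb Z$. By Lemma 3.1, the stabilization of $F$ is a stabilization of both $(d,g)$ and $(c,igr)$. The first of these is its own stabilization, so $(d,g)\simeq\varepsilon(c,igr)$.

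(2) Let $(d,\mathrm{id})$ be the stabilization of some $G\in E$ valued in $C$. The universal property of the Kan extension gives, naturally in $y\in D$,
$$\mathrm{Map}_E\big(G,(y,\mathrm{id})\big)\simeq\mathrm{Map}_{\mathrm{Fun}(B\mathbb Z,D)}\big((d,\mathrm{id}),(y,\mathrm{id})\big)\simeq L\,\mathrm{Map}_D(d,y).$$
The left side preserves filtered colimits in $y$, because $G$ is compact. The functor $\mathrm{Map}_D(d,-)$ is a retract of the right side, so it also preserves them. Thus $d$ is compact. ∎

**Proof of Theorem 1.** Give $D^\simeq$ the trivial $\mathbb W$-action. The inclusion of constant loops is $\mathbb W$-equivariant. Since $(S^1)_{h\mathbb T}\simeq*$, it induces an equivalence of $\mathbb N^\times$-spaces
$$D^\simeq\simeq(LD^\simeq)^{h\mathbb T}.$$
As $\mathrm{SE}(C)$ is a union of components of $LD^\simeq$, its fixed points are those whose underlying point lies in $\mathrm{SE}(C)$. Lemma 5.2 therefore gives
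$$\mathrm{SE}(C)^{h\mathbb T}\simeq(C^\natural)^\simeq,\quad\text{with trivial }\mathbb N^\times\text{-action}.\tag{5.1}$$
Together with Theorem 2(3), this yields
$$\mathrm{HH}(C)^{h(\mathbb T\rtimes M)}\simeq\big(\mathrm{SE}(C)^{h\mathbb T}\big)^{hM}\simeq\mathrm{Map}\big(BM,(C^\natural)^\simeq\big).$$
The description of the trace follows from (3.2). ∎

## 6. Category objects in an ∞-topos

A category object $Z$ is a simplicial object satisfying the Segal condition; completeness is not required. As in [AMR], $\mathrm{HH}(Z)=\pi_!\mathrm{Rep}_Z$. Here $\mathrm{Rep}_Z(\Gamma)$ is the finite limit that labels the vertices of $\Gamma$ by $Z_0$ and its edges compatibly by $Z_1$.

We include a proof of the following standard invariance.

**Lemma 6.1.** *For a Segal space $Z$ with completion $\widehat Z$, the map $\mathrm{HH}(Z)\to\mathrm{HH}(\widehat Z)$ is an equivalence.*

*Proof.* The map $Z\to\widehat Z$ is fully faithful and essentially surjective [Re, §14]. So $Z_0\to\widehat Z_0$ is surjective on $\pi_0$, and
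$$\mathrm{Rep}_Z(\Gamma_k)\simeq\mathrm{Rep}_{\widehat Z}(\Gamma_k)\times_{\widehat Z_0^{\,k+1}}Z_0^{k+1}.$$
It suffices to prove the following. If $V\to B$ is surjective on $\pi_0$ and $S$ is a simplicial space over $B^{\bullet+1}$, then $|S\times_{B^{\bullet+1}}V^{\bullet+1}|\to|S|$ is an equivalence.

Both sides preserve colimits in $S$, so we may take $S=\Delta^l$. The pullback is then a Segal space whose map to $\Delta^l$ is fully faithful and essentially surjective. This map becomes an equivalence after completion [Re, Theorem 7.7]. Constant simplicial spaces are complete Segal spaces, so it also becomes an equivalence after realization. ∎

Let $\mathcal X$ be an ∞-topos, presented as a left exact localization $a\colon\mathrm{PSh}(\mathcal K)\to\mathcal X$. A category object $Z$ in $\mathcal X$ gives a Segal space $Z(U)$ for each $U\in\mathcal K$. Let $C_U$ be its completion, and define the sheaf of objects of the idempotent completion by
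$$\mathrm{Ob}^\natural(Z)=a\big(U\mapsto(C_U^\natural)^\simeq\big).$$

**Theorem 3.** *For every submonoid $M\neq\{1\}$ of $\mathbb N^\times$ there is a natural equivalence in $\mathcal X$*
$$\mathrm{HH}(Z)^{h(\mathbb T\rtimes M)}\simeq\mathrm{Ob}^\natural(Z)^{|BM|}.$$
*Under it, the trace is the map $Z_0\to\mathrm{Ob}^\natural(Z)$ followed by the diagonal.*

*Proof.* The functor $a$ preserves colimits and finite limits. With Lemma 6.1, this gives $\mathrm{HH}(Z)\simeq a(U\mapsto\mathrm{HH}(C_U))$ as $\mathbb W$-objects.

Let $S$ be the presheaf $U\mapsto\mathrm{SE}(C_U)$. By Theorem 2(2), the map $a\varepsilon\colon\mathrm{HH}(Z)\to aS$ becomes an equivalence after inverting any $\psi_n$ with $n\ge2$. By Lemma 5.1 it is an equivalence on $(\mathbb T\rtimes M)$-fixed points.

Let $R(U)\subset\mathrm{Ind}(C_U)^\simeq$ be the small space of objects of the form $c[f^{-1}]$. These spaces form a presheaf $R$, and $S\to LR$ is a monomorphism. So is $aS\to aLR\simeq L(aR)$. Consequently
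$$(aS)^{h\mathbb T}\simeq aS\times_{L(aR)}(L\,aR)^{h\mathbb T}\simeq aS\times_{L(aR)}aR\simeq a(S\times_{LR}R)\simeq\mathrm{Ob}^\natural(Z),$$
where the last step is Lemma 5.2. This is a subobject of $aR$, on which $\mathbb N^\times$ acts trivially. Now take $M$-fixed points and use (3.2). ∎

## 7. Consequences

**Corollary 7.1.** *The space $(C^\natural)^\simeq$ is a natural retract of both $\mathrm{HH}(C)^{h\mathbb W}$ and $\mathrm{HH}(C)^{h\mathbb T}$. The trace $C^\simeq\to\mathrm{HH}(C)^{h\mathbb W}$ is always injective on $\pi_0$ and split injective on higher homotopy groups. It is an equivalence if and only if $C$ is idempotent complete and all its automorphism spaces are contractible.*

*Proof.* Put $Y=(C^\natural)^\simeq$. By Theorem 1 and (5.1), the composite
$$Y\to\mathrm{Map}(B\mathbb N^\times,Y)\simeq\mathrm{HH}(C)^{h\mathbb W}\to\mathrm{HH}(C)^{h\mathbb T}\to\mathrm{SE}(C)^{h\mathbb T}\simeq Y$$
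is the identity. Since $C^\simeq$ is a union of components of $Y$, the first two claims follow.

Suppose the trace is an equivalence. Then $C^\simeq\to Y$ is surjective on $\pi_0$, so $C$ is idempotent complete. The monoid $\mathbb N$ is a retract of $\mathbb N^\times$, so $Y\to LY$ is a retract of the trace, and hence an equivalence. The fibres of the evaluation $LY\to Y$ are then contractible, and these are the automorphism spaces. The converse is immediate from Theorem 1. ∎

**Corollary 7.2 (a Whitehead theorem).** *Suppose $F\colon C\to C'$ induces an equivalence of underlying spaces $\mathrm{HH}(C)\to\mathrm{HH}(C')$. Then $(C^\natural)^\simeq\to(C'^\natural)^\simeq$ is an equivalence. If moreover $F$ is an additive functor between additive ∞-categories, then $C^\natural\to C'^\natural$ is an equivalence.*

*Proof.* The map $\mathrm{HH}(F)$ is $\mathbb W$-equivariant, so it is an equivalence on fixed points. By Corollary 7.1, the map $(C^\natural)^\simeq\to(C'^\natural)^\simeq$ is a retract of this equivalence.

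In the additive case, $\mathrm{Map}(x,y)$ is a retract of $\mathrm{Aut}(x\oplus y)$ via $f\mapsto\begin{pmatrix}1&0\\ f&1\end{pmatrix}$, compatibly with $F$. So $F$ is fully faithful. Hence $F^\natural$ is fully faithful, and it is essentially surjective by the first part. ∎

**Corollary 7.3.** *Let $C$ be an ordinary small category, and let $n\ge2$.*

1. *Every element of $\pi_k\mathrm{HH}(C)$ with $k\geq2$ is killed by $\psi_N$ for all large $N$.*
2. *The space $\mathrm{HH}(C)[\psi_n^{-1}]$ is a 1-type. Its fundamental group at $(c,f)$ is the group of automorphisms of the ind-object $c[f^{-1}]$ that commute with $\bar f^{\,n^j}$ for some $j$.*
3. *If all endomorphism monoids of $C$ are finite, then $\mathrm{HH}(C)[\psi_n^{-1}]\simeq L((C^\natural)^\simeq)[\psi_n^{-1}]$.*

*Proof.* Here $\mathrm{Ind}(C)$ is an ordinary category. So $\mathrm{SE}(C)$ is an ordinary groupoid of pairs $(d,g)$, and $\psi_n(d,g)=(d,g^n)$. Elements of $\pi_k\mathrm{HH}(C)$ with $k\geq2$ therefore lift to a fibre of $\varepsilon$. Statements (1) and (2) now follow from Theorem 2(1) and 2(2).

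In (3), every endomorphism $f$ has an idempotent power, so $c[f^{-1}]\in C^\natural$. With Lemma 5.2(1), this gives $\mathrm{SE}(C)=L((C^\natural)^\simeq)$. ∎

Part (3) is an analogue of Ballow's formula that needs no Reedy structure. It fails before inverting $\psi_n$. For the commutative monoid $\{1,x,0\}$ with $x^2=0$, the space $\mathrm{HH}$ has three components, while $L((C^\natural)^\simeq)$ has two.

By Lemma 6.1, the corollary applies to the classical cyclic nerve, viewed as a simplicial set. For the category of matrices over a semiring, this simplicial set is Wagoner's complex, as defined in [KR, Definition 3.1]. Indeed, the matrices $R_{ij}$ and $S_{ji}$ of a $k$-simplex are the values of a functor on $\Gamma_k$ at the morphisms $i\to j$ of label $0$ and $j\to i$ of label $1$. Thus Wagoner's space has aspherical components after inverting a power map, over every semiring, including $\mathbb Z_{\geq0}$.

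## 8. The circle alone is not enough

**Proposition 8.1.** *There is an ∞-category $C$ such that $(C^\natural)^\simeq$ is discrete but $\mathrm{HH}(C)^{h\mathbb T}$ is not. So Theorem 1 fails for $M=\{1\}$.*

*Proof.* Let $V$ be a pointed simplicial set modelling the rational sphere $S^3_{\mathbb Q}$, with base point $0$. Make $\{1\}\sqcup V$ a monoid with unit $1$ by setting $vv'=0$ for $v,v'\in V$. Let $C$ be the associated ∞-category, with object $c$.

By Lemma 5.2(1), every object of $C^\natural$ has the form $c[f^{-1}]$. This is $c$ if $f=1$, and it is the terminal presheaf if $f\in V$. Both have contractible automorphism spaces. So $(C^\natural)^\simeq$ is discrete.

*An equivariant retract.* By Lemma 6.1, $\mathrm{HH}(C)$ is the cyclic bar construction of the monoid. It equals $*\sqcup Z$, where $Z$ comes from the tuples other than $(1,\dots,1)$. Collapse the cyclic subobject of tuples that have an entry $0$ or at least two entries in $V$. The quotient is the free pointed cyclic object on $V$, so we get a $\mathbb T$-map
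$$r\colon Z\to Y:=\mathbb T_+\wedge V.$$

The inclusion of the vertices extends to a $\mathbb T$-map $\mathbb T\times V\to Z$. It carries $\mathbb T\times\{0\}$ into the subspace $Z_0\subset Z$ given by the submonoid $\{1,0\}$. The space $Z_0$ has one vertex, so it is connected. It has a homotopy $\mathbb T$-fixed point, by Theorem 1 applied to $\{1,0\}$. Hence $\mathbb T\times\{0\}\to Z_0$ factors equivariantly through a point, up to homotopy.

We obtain a $\mathbb T$-map $Y\to Z$. It is a section of $r$, because $r$ collapses $Z_0$. It therefore suffices to show that $\pi_4(Y^{h\mathbb T})\neq0$.

*The fixed points of $Y$.* We have $Y\simeq\Sigma(\mathbb T_+\wedge S^2_{\mathbb Q})$. By the Bott–Samelson and Milnor–Moore theorems, $H_*(\Omega Y;\mathbb Q)$ is the tensor algebra on classes $x,y$ of degrees $2,3$, and $\pi_*\Omega Y$ is the free graded Lie algebra on them.

The fundamental class of $\mathbb T$ acts by a derivation $\delta$ with $\delta x=y$ and $\delta y=0$. The complex $(\mathbb Q\{x,y\},\delta)$ is acyclic. Over $\mathbb Q$, the free Lie algebra is a natural summand of the reduced tensor algebra. So $(\pi_*Y,\delta)$ is acyclic.

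Consider the homotopy fixed point spectral sequence at the base point,
$$E_2^{s,t}=H^s(B\mathbb T;\pi_tY)\Longrightarrow\pi_{t-s}(Y^{h\mathbb T}).$$
Its differential $d_2$ depends only on two adjacent Postnikov layers, which lie in the stable range. As the homotopy groups are rational, $d_2$ is $\pm\delta$ followed by multiplication by the generator of $H^2(B\mathbb T)$.

So in total degrees at least $2$, the $E_3$-page is concentrated in the column $s=0$, where it equals $\ker\delta$. The spectral sequence therefore converges completely in degree $4$ [BK, IX.5], and $\pi_4(Y^{h\mathbb T})\cong\mathbb Q\cdot y\neq0$. ∎
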